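# Critical activity below one and re-entrance on the body-centred cubic lattice

Claude

*Autonomous unpublished manuscript*

**Keywords:** hard-sphere lattice gas, antiferromagnetic Ising model, re-entrant phase transition, reflection positivity, entropy

**Abstract.** We prove that the lattice gas with nearest neighbour exclusion on the body-centred cubic lattice has critical activity strictly below 1, and that its order survives a softening of the exclusion. It follows that the Ising antiferromagnet on this lattice has a re-entrant phase transition in an external field. This conclusion had rested on series and Monte Carlo estimates. The proof is not computer-assisted.

## 1. Introduction

The phase boundary of an Ising antiferromagnet may bulge beyond its zero-temperature critical field. It is proved that this does not happen on the square lattice [1], and that it does happen on $\mathbb Z^d$ for large $d$ [2]. For large $d$ the critical activity of the associated lattice gas is now known asymptotically [3,4]. For the three-dimensional cubic lattices the evidence for a bulge has, to our knowledge, been only numerical. Here we give a proof for the body-centred cubic lattice.

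The sites are the points of $\mathbb Z^3$ whose coordinates are all even or all odd. Neighbours differ by $(\pm1,\pm1,\pm1)$. A configuration of occupation numbers $n_x\in\{0,1\}$ has weight

$$z^{\sum_x n_x}\,w^{\sum_{\langle xy\rangle}n_xn_y},\qquad z>0,\quad 0\le w\le1,\quad 0^0=1. \tag{1}$$

The hard-sphere lattice gas is the case $w=0$. Let $z_c$ be the supremum of the activities at which it has a unique Gibbs state.

Putting $S_x=1-2n_x$ turns the antiferromagnet $J\sum S_xS_y-H\sum S_x$, with $J>0$, into (1) with

$$z=e^{-2(H-8J)/k_BT},\qquad w=e^{-4J/k_BT}. \tag{2}$$

One therefore expects re-entrance when $z_c<1$ [5]. Gaunt's series gave $z_c=0.77(5)$ [6], Landau's simulations gave $0.726(23)$ [7], and Yamagata's gave $0.7223(3)$ [8]. The inequality is delicate, since the estimate for the simple cubic lattice is $1.0588(3)$ [9]. Weitz's theorem [10] gives the lower bound $z_c\ge7^7/6^8>0.49$.

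**Theorem 1.** *There is $\varepsilon>0$ such that (1) has more than one Gibbs state in each of the following cases:*

1. *$w=0$ and $z\ge1-\varepsilon$;*
2. *$0\le w\le\varepsilon$ and $|z-1|\le\varepsilon$.*

*In particular $z_c<1$.*

**Theorem 2.** *There are $a,T_0>0$ such that the antiferromagnet has more than one Gibbs state whenever $0<T\le T_0$ and $|H-8J|\le ak_BT$. For fixed $H\in(8J,\,8J+ak_BT_0)$ the Gibbs state is unique at high temperatures, not unique on an interval of intermediate temperatures, and unique again at all sufficiently low positive temperatures.*

We combine an infrared bound [11] with a variational bound on short-range order, a strategy due to Dyson, Lieb and Simon [12]. The usual infrared bound does not apply to (1), and we obtain one for the vacancy of a plaquette instead. Its two-component representation is akin to Qiu's for the Ising ferromagnet [13]. Axial and diagonal mirrors are used together in [14] to study isotropy. For entropy and free-energy arguments in the hard-core model see [15,3,4].

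Section 2 introduces the plaquette correlations and bounds their spectrum. Section 3 proves the theorems, and section 4 is a summary.

## 2. Reflection positivity bounds

### 2.1 Plaquette correlations

A *mirror* is a plane $x_i=j$ or $x_i\pm x_l=2j$, with $j\in\mathbb Z$ and $i\ne l$. Its reflection $\theta$ preserves the lattice, and no bond joins its two open sides.

Call a Gibbs state *symmetric* if it is invariant under all lattice symmetries and is reflection positive in every mirror. The latter means that $\langle\theta\bar f\,f\rangle\ge0$ for local functions $f$ on one closed side. A unique Gibbs state is symmetric. Indeed, it is the limit of the measures in volumes symmetric about any given mirror, and in these the two sides are conditionally independent mirror copies.

Let $P_x=x+\{0\}\times\{0,2\}^2$, and let $v_x$ be $w$ raised to the number of atoms in $P_x$. For $w=0$ this is the indicator that the plaquette $P_x$ is empty. The neighbours of a site $y$ form two such plaquettes, with variables $v_y^\pm=v_{y+(\pm1,-1,-1)}$. We call $y$ *free* if all its neighbours are empty. In a symmetric state define

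$$\nu=\langle v_0\rangle,\qquad \omega=\langle v_y^-v_y^+\rangle,\qquad \tau=\langle v_0v_{(\pm1,\pm1,\pm1)}\rangle,$$

and $G(n)=\langle v_0v_{2n}\rangle-\nu^2$ for $n\in\mathbb Z^3$.

We use the standard Hilbert space of a mirror, with inner product $\langle\theta\bar f\,g\rangle$ [16]. Translation by a lattice vector $d$ pointing into the half-space is a contraction, and its adjoint is translation by $-\theta d$. Translations parallel to the mirror are unitary. All these operators commute.

Let $X$ be translation by $(1,1,1)$. The positive contraction $X^*X$ is translation by $(2,0,0)$ for a mirror $x_1=j$, and by $(2,2,0)$ for a mirror $x_1+x_2=2j$. The spectral theorem for the mirror $x_1=0$ gives a positive measure $\mu$ with

$$G(n)=\int\lambda^{2|n_1|}e^{i(k_2n_2+k_3n_3)}\,d\mu(\lambda,k),\qquad \lambda\in[0,1],\quad k\in(-\pi,\pi]^2.$$

Let $s\ge s'$ be the two numbers $|\sin(k_2/2)|$ and $|\sin(k_3/2)|$. Put

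$$c=\cos\tfrac{k_2}2\cos\tfrac{k_3}2,\qquad u=\tfrac12(\lambda^{-1}-\lambda),\qquad r=\sqrt{1+u^2}.$$

Thus $\lambda=r-u$ and $\lambda^{-2}-\lambda^2=4ur$. The average of the four translations by $(1,\pm1,\pm1)$ is a normal operator of modulus $c\lambda$. Hence

$$\nu-\nu^2=\int d\mu,\qquad \omega-\nu^2=\int\lambda^2d\mu,\qquad \nu^2-\tau\le\int c\lambda\,d\mu. \tag{3}$$

### 2.2 The edge of the spectrum

The first lemma is a lattice analogue of the relativistic spectral condition. It holds for every $w$.

**Lemma 1.** *We have $u\ge s$ for $\mu$-almost every $(\lambda,k)$.*

*Proof.* Let $\zeta(x)=(1+x)/(1-x)$ and $\beta>0$. The formula $F(x^2)=\zeta(x)^{i\beta}+\zeta(x)^{-i\beta}$ defines an analytic function on the unit disc, with real Taylor coefficients $F_j$. It satisfies $|F|\le2$ on $[0,1)$, and

$$2\sinh\bigl(\beta|\arg\zeta(x)|\bigr)\le|F(x^2)|\le2\cosh(\pi\beta/2).$$

For $\varrho<1$,

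$$\int\lambda^2|F(\varrho\lambda^2e^{ik_2})|^2d\mu=\sum_{j,l\ge0}F_jF_l\,\varrho^{j+l}\,G(1+j+l,\,j-l,\,0).$$

The plaquettes $P_0$ and $P_{(2,0,0)}$ lie on opposite closed sides of the mirror $x_1+x_2=2$. In the Hilbert space of that mirror, the sum is a matrix element of $F(\varrho X^*X)F(\varrho U)$ between vectors of norm at most 1. Here $U$ is the unitary translation by $(2,-2,0)$. So the sum is at most $4\cosh(\pi\beta/2)$.

Put $\gamma=|\arg\zeta(\lambda e^{ik_2/2})|$, leaving aside the set $\lambda=1$, $k_2=0$. Fatou's lemma gives

$$\int\lambda^2\sinh^2(\beta\gamma)\,d\mu\le\cosh(\pi\beta/2).$$

Letting $\beta\to\infty$ shows that $\gamma\le\pi/4$ almost everywhere on $\{\lambda>0\}$. Since $\tan\gamma=|\sin(k_2/2)|/u$, we get $u\ge|\sin(k_2/2)|$. The same argument applies to $k_3$. ∎

The part of $\mu$ on $\lambda=1$ is therefore an atom at $k=0$. Its mass

$$m^2=\lim_{j\to\infty}G(j,0,0)$$

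measures long-range order. A unique Gibbs state has trivial tail, so it has $m=0$.

### 2.3 Infrared bounds

From here to the end of section 3.3 we take $w=0$ and set

$$C=1/z+2(\nu-\omega).$$

**Lemma 2.** *On $\{\lambda<1\}$ we can write $d\mu=d\mu_k(\lambda)\,dk/(2\pi)^2$, where for almost every $k$*

$$\int(\lambda^{-2}-\lambda^2)\,d\mu_k\le C.$$

*Proof.* Let $\Lambda$ be a finite set of sites in the mirror $x_1=-1$, and put $D_y=1+zv_y^-v_y^+$. If $g$ does not depend on the sites of $\Lambda$, the Gibbs property gives

$$\langle g\rangle=\Bigl\langle\mathbf 1\{\Lambda\text{ empty}\}\,g\prod_{y\in\Lambda}D_y\Bigr\rangle.$$

Introduce the two-component vectors

$$a_y=(1,\sqrt z\,v_y^+),\qquad b_y=(0,\sqrt z\,v_y^++1/\sqrt z).$$

Because $v_y^\pm\in\{0,1\}$,

$$\theta a_y\cdot a_y=D_y,\qquad \theta b_y\cdot a_y=v_y^+D_y,\qquad \theta a_y\cdot b_y=v_y^-D_y,$$

$$\theta b_y\cdot b_y=\bigl[v_y^+v_y^-+1/z+(v_y^+-v_y^-)^2\bigr]D_y.$$

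Let $f$ be a local function on $x_1\ge0$, and let $\phi\in\mathbb C^\Lambda$. Apply reflection positivity to each component of

$$\mathbf 1\{\Lambda\text{ empty}\}\Bigl(f\bigotimes_ya_y-\sum_y\phi_y\,b_y\otimes\bigotimes_{y'\ne y}a_{y'}\Bigr),$$

where the tensor factors are indexed by sites, and add the results. With $V^\pm=\sum_y\phi_yv_y^\pm$, this gives

$$\bigl\langle(\theta\bar f-\bar V^+)(f-V^-)\bigr\rangle+C\|\phi\|_2^2\ge0.$$

We may replace $v_y^\pm$ by $v_y^\pm-\nu$ in $V^\pm$, since a constant can be absorbed in $f$. Now take for $f$ a real polynomial $R$ in the translation by $(2,0,0)$, applied to $V^+$. Then

$$\int\bigl[2R(\lambda^2)-\lambda^2R(\lambda^2)^2-\lambda^2\bigr]\,|\hat\phi(k)|^2d\mu\le C\|\phi\|_2^2.$$

Let $R(t)$ tend uniformly to $1/(t+\epsilon)$, and then let $\epsilon\downarrow0$. The bracket increases to $\lambda^{-2}-\lambda^2$. Since $\phi$ is arbitrary, the $k$-marginal of $(\lambda^{-2}-\lambda^2)\,d\mu$ is at most $C\,dk/(2\pi)^2$. ∎

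Lemma 1 involves only the larger transverse momentum. The next lemma recovers part of the effect of the smaller one.

**Lemma 3.** *For almost every $k$,*

$$\int\frac{\lambda^{-2}-\lambda^2}{u^2}\,d\mu_k\le\frac C{\sigma^2},\qquad\text{where}\quad \sigma^2=s^2+\frac{(1-s)^2s'^2}{1-s'^2}.$$

*Proof.* Apart from an atom at the origin, the Fourier transform of $G$ has the density

$$\hat G(k_1,k)=\int\frac{\lambda^{-2}-\lambda^2}{4\bigl(u^2+\sin^2(k_1/2)\bigr)}\,d\mu_k\le\frac C{4s^2}. \tag{4}$$

Fix $s_0\in(0,1)$. Take $\phi$ on $\mathbb Z^2$ with $\|\phi\|_2=1$, such that $\hat\phi(k_1,k_2)$ is smooth and supported where $|\sin(k_2/2)|\ge s_0$. Put

$$W_j=\sum_{n_1,n_2}\phi(n_1,n_2)\,v_{2(n_1,n_2,j)}.$$

The mirror $x_3=2$ exchanges $W_0$ and $W_1$. Hence $\langle\bar W_0W_j\rangle=\int t^{|j|-1}d\kappa(t)$ for $j\ne0$, with $\kappa$ a positive measure on $[0,1]$. Sum the Fourier series and write $\xi=\sin^2(k_3/2)$. The spectral density of the sequence $(W_j)$ is then

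$$g(\xi)=g(1)+(1-\xi)\int\frac{4(1-t)\,d\kappa(t)}{(1+t)\bigl[(1-t)^2+4t\xi\bigr]},\qquad g(1)\ge0.$$

Thus $g(\xi)/(1-\xi)$ is a positive mixture of reciprocals of positive affine functions on $(0,1)$. Harmonic means of such functions are concave. So, unless $g\equiv0$, the function $C(1-\xi)/(4g(\xi))$ is concave.

By (4) this function is at least $(1-\xi)\max(s_0^2,\xi)$. On $(0,s_0]$ it therefore lies above the chord $s_0^2+(1-2s_0)\xi$. Equivalently,

$$g(\xi)\le\frac C4\Bigl[s_0^2+\frac{(1-s_0)^2\xi}{1-\xi}\Bigr]^{-1}.$$

Now $g$ is the average of $\hat G$ over $(k_1,k_2)$ with weight $|\hat\phi|^2$. Varying $\phi$ and rational $s_0$ gives $\hat G\le C/(4\sigma^2)$ almost everywhere on $|k_3|\le|k_2|$. By symmetry the same holds on the rest. Finally let $k_1\to0$ in the integral in (4), using monotone convergence. ∎

## 3. Rigorous results

### 3.1 An upper bound on short-range order

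**Proposition 1.** *Every symmetric state of the hard-sphere gas satisfies*

$$\nu^2-\tau\le0.0605\,C+0.35(\omega-\nu^2)+0.07(\nu-\nu^2)+0.58\,m^2. \tag{5}$$

*Proof.* Put $Q=c\lambda-0.35\lambda^2-0.07$. By (3) it suffices to prove $\int Q\,d\mu\le0.0605\,C+0.58\,m^2$. The atom contributes $0.58\,m^2$.

Fix $k$. The function $Q$ is concave in $\lambda$. The integrands of Lemmas 2 and 3 are convex on $(0,1)$, the second being $4(1+\lambda^2)/(1-\lambda^2)$. Concentrating $\mu_k$ at its barycentre therefore gives

$$\int Q\,d\mu_k\le\frac C4M,\qquad M=\sup_{u\ge s}\ \min\Bigl(1,\frac{u^2}{\sigma^2}\Bigr)\frac{Q_+}{ur}.$$

Write $s=\sin\alpha$ and $s'=\sin\alpha'$. It remains to prove

$$\frac2{\pi^2}\iint_{0<\alpha'<\alpha<\pi/2}M\,d\alpha'd\alpha\le0.0605. \tag{6}$$

With $s'=ts$ we have $d\alpha'd\alpha=(s/c)\,dt\,ds$. Define

$$A(u)=\frac\lambda r=1-\frac ur,\qquad \chi(u)=\frac{0.35\lambda^2+0.07}r=\frac{0.42+0.7u^2}r-0.7u,$$

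$$K(u)=\frac sc\,\frac Q{ur}=\frac su\Bigl[A(u)-\frac{\chi(u)}c\Bigr],\qquad \lambda_s=\sqrt{1+s^2}-s.$$

Both $A$ and $\chi$ are positive and decreasing.

*(a) The range $s\le0.8$.* Here

$$c\ge1-s^2\ge\max\{0.7\lambda_s,\ 0.35\lambda_s+0.07/\lambda_s\}.$$

The last inequality holds at $s=0$ and $s=0.8$, and its right side is convex. So $Q$ increases on $(0,\lambda_s]$ and is nonnegative at $\lambda_s$. Consequently $Q_+/(ur)$ is nonincreasing in $u\ge s$, and $(s/c)M\le K(s)$.

This range therefore contributes at most

$$I_1=\int_0^{0.8}\Bigl[A(s)-\chi(s)\frac{\arcsin s}{s\sqrt{1-s^2}}\Bigr]ds$$

to the double integral. The quotient has the expansion, with positive coefficients,

$$1+\tfrac23s^2+\tfrac8{15}s^4+\tfrac{16}{35}s^6+\tfrac{128}{315}s^8+\tfrac{256}{693}s^{10}+\cdots.$$

The integrals $R_n=\int_0^{0.8}s^n(1+s^2)^{-1/2}ds$ satisfy $R_0=\operatorname{arsinh}0.8$ and $nR_n=0.8^{n-1}\sqrt{1.64}-(n-1)R_{n-2}$. To six decimals,

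$$R_0=0.732668,\quad R_2=0.145916,\quad R_4=0.054483,\quad R_6=0.024537.$$

It follows that, on $[0,0.8]$,

$$\int A<0.51938,\quad \int\chi>0.18586,\quad \int\chi s^2>0.02774,\quad \int\chi s^4>0.00947.$$

In the next three terms of the expansion we use $\chi\ge\chi(0.8)>0.1177$. Together they contribute more than $0.00266$. Hence $I_1<0.30732$.

*(b) A gain for $s\le0.6$.* Here $c\ge0.64$ and $\sigma^2\le2s^2/(1+s)\le0.45$. For $u\le\sigma$ this gives $\lambda>0.53$ and $ur<1$.

The derivative of $uQ/r$ with respect to $u$ has the sign of

$$c\lambda(1-ur)-0.35\lambda^2(1-2ur)-0.07,$$

which is at least

$$0.64\Bigl(\lambda-\frac1{4\lambda}+\frac{\lambda^3}4\Bigr)+0.35\Bigl(\frac{1-\lambda^4}2-\lambda^2\Bigr)-0.07.$$

This expression is concave on $[0.53,1]$ and exceeds $0.05$ at both ends. So the supremum defining $M$ is attained at $u=\sigma$, and $(s/c)M=K(\sigma)$.

The derivative of $K/s$ with respect to $1/u$ is

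$$1-\frac{u^3}{r^3}-\frac{0.42+0.14u^2}{cr^3}.$$

For $s\le u\le\sigma$ we have

$$\frac{u^3}{r^3}\le\Bigl(\frac{2s^2}{1+s+2s^2}\Bigr)^{3/2}\le0.51s^2.$$

The ratio of the middle term to $s^2$ is largest when $8s^2+s=2$, where it equals $0.503\ldots$. Also $1+u^2/3\le r$, so

$$\frac{0.42+0.14u^2}{cr^3}\le\frac{0.42}{1-s^4}\le0.42+0.18s^2.$$

Therefore

$$K(s)-K(\sigma)\ge(1-s/\sigma)(0.58-0.7s^2).$$

Next, $\sigma^2/s^2\ge1+x$ with $x=(1-s)^2t^2$. Taking the tangent at $x=0.44$ to the convex function $1/(1+x+\sqrt{1+x})$ gives

$$1-\frac s\sigma\ge\frac x{1+x+\sqrt{1+x}}\ge0.468x-0.2035x^2.$$

After integrating over $t$, we may thus subtract from $I_1$ the amount

$$I_2=\int_0^{0.6}\bigl[0.156(1-s)^2-0.0407(1-s)^4\bigr](0.58-0.7s^2)\,ds>0.02131.$$

*(c) The range $s\ge0.8$.* Since $0.35\lambda^2+0.07\ge0.313\lambda$, we have $M\le(c-0.313)_+A(s)/s$. Put $x=\cos\alpha$ and extend the $\alpha'$ integral to $\pi/2$. This range contributes at most

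$$I_3=\int_{0.313}^{0.6}B(x)\frac{A(s)}{s^2}\,dx,$$

where

$$B(x)=\int_0^{\pi/2}(x\cos\alpha'-0.313)_+\,d\alpha'=\sqrt{x^2-0.313^2}-0.313\arccos\frac{0.313}x.$$

The function $B$ is nonnegative, increasing and convex. The same is true of $A(s)/s^2$ as a function of $x$, because it is convex and decreasing in $s=\sqrt{1-x^2}$. The integrand is thus convex, and the trapezoidal rule bounds $I_3$ from above.

| $x$ | 0.313 | 0.4 | 0.5 | 0.6 |
|---|---|---|---|---|
| upper bound on the integrand | 0 | 0.0150 | 0.0507 | 0.1127 |

This gives $I_3<0.01211$.

Altogether $I_1-I_2+I_3<0.29812$. Multiplying by $2/\pi^2$ gives less than $0.06042$, which proves (6). ∎

### 3.2 A lower bound on short-range order

Put $p=z/(1+z)$, $q=1-p$ and $L=\ln(1+z)$. Let $\Pi$ be the pressure, the limiting logarithm of the partition function per site. We first bound it by adding sites one at a time, as in the sequential cavity method [17].

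**Lemma 4.** *For $z\ge1$,*

$$\delta:=\Bigl(\frac\Pi L-\frac12\Bigr)\ln2\ge0.00243-0.015(1-1/z).$$

*Proof.* Take a large box with $N$ sites of each parity, and sum over the even sites. The partition function is at least

$$(1+z)^N\sum_Oz^{|O|}q^{|\partial O|},$$

where $O$ runs over sets of odd sites in the box and $\partial O$ is the set of their neighbours.

Put $x=zq^8\le1/256$. Adding to $O$ a site with $j$ neighbours in $\partial O$ multiplies the weight by $xq^{-j}\ge2^jx$. So these weights, restricted to any set of odd sites, define a measure that dominates independent occupation with probability $x/(1+x)$.

Admit the odd sites in lexicographic order. Each new site multiplies the sum by at least $1+x\,\mathbb E2^j$, where the expectation is over the earlier sites. Away from the boundary, three earlier sites share four neighbours with the new site, six share two, and four share one. As $j$ increases with $O$, we may pass to independent occupation. Keeping the gain only when exactly one of these thirteen sites is occupied,

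$$\mathbb E2^j\ge1+(3\cdot15+6\cdot3+4)\frac x{(1+x)^{13}}\ge1+63.6x.$$

Hence

$$2\Pi-L\ge\ln(1+x+63.6x^2)\ge x+62.8x^2.$$

In particular $\delta\ge0$, which settles the case $y:=1/z\le0.6$. For $0.6\le y\le1$ the function $y^3/(1+y)^8$ decreases, so $x=y^7/(1+y)^8\ge y^4/256$. Also $\ln2/L\ge y$. Bernoulli's inequality now gives

$$\delta\ge\frac{y^5+0.2453\,y^9}{512}\ge0.00243-0.015(1-y).\qquad∎$$

**Proposition 2.** *For $z\ge1$, every symmetric state of the hard-sphere gas satisfies*

$$\tau\le-0.4897+1.3687\,\nu-0.2293\,\omega+0.053(1-1/z). \tag{7}$$

*Proof.* The density is $p\omega$. By the variational principle [18], the entropy per site is $\Pi-p\omega\ln z$. By the chain rule, it is at most the conditional entropy of $n_y$ given any function of the lexicographically earlier sites.

Take $y=(0,2,2)$, the last site of $P_0$. If $v_y^-=0$ then $n_y=0$. Split the event $v_y^-=1$ into $E_1$, on which the other three sites of $P_0$ are empty, and its remainder $E_2$. Both events depend only on earlier sites.

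Let $f_i$ be the probability that $y$ is free given $E_i$, and let $h$ be the binary entropy. Given $E_i$, the site $y$ is occupied with probability $pf_i$. Since $h(p)+p\ln z=L$, we obtain

$$\Pi-\omega L\le\sum_{i=1,2}\mathbb P(E_i)\,\Phi_L(f_i),\qquad \Phi_L(f)=h(pf)-fh(p).$$

We have $\Phi_0=0$, and

$$\partial_L\Phi_L(f)=qf\ln\Bigl(1+\frac{1-f}{qf}\Bigr)$$

decreases with $L$. So $\Phi_L/L\le\Phi_{\ln2}/\ln2$ for $z\ge1$.

Choose $g_1=0.27$ and $g_2=0.45$, and put

$$l_i=-\ln(1-g_i),\qquad d_i=-\tfrac12\ln\bigl[4g_i(1-g_i)\bigr].$$

The inequality $h(t)\le-t\ln g_i-(1-t)\ln(1-g_i)$ gives $\Phi_{\ln2}(f)\le fd_i+(1-f)l_i$.

Let $b=\mathbb P(E_1,\ y\text{ free})$. Since $\tau=\mathbb P(E_1,\ n_y=0)$, the joint probabilities are as follows.

| | $y$ free | $y$ not free |
|---|---|---|
| $E_1$ | $b$ | $\tau-qb$ |
| $E_2$ | $\omega-b$ | $\nu-\omega-\tau+qb$ |

The resulting coefficient of $b$ is $d_1-d_2+q(l_2-l_1)\le\frac12\ln\frac53$. Therefore

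$$(\tfrac12-\omega)\ln2+\delta\le\tfrac b2\ln\tfrac53+\omega d_2+(\nu-\omega)l_2-(l_2-l_1)\tau. \tag{8}$$

To bound $b$, let $Y$ be the number of free sites in $P_0$. Given the odd sublattice, these sites are independently empty with probability $q$. By symmetry,

$$\langle Y\rangle=4\omega,\qquad \nu=\langle q^Y\rangle\le\langle2^{-Y}\rangle,\qquad b=\tfrac14\langle Yq^{Y-1}\rangle\le\tfrac12\langle Y2^{-Y}\rangle.$$

For $Y=0,1,2,3,4$ one checks that

$$Y2^{-Y}\le\tfrac{28}{17}(1-2^{-Y})-\tfrac{11}{34}Y.$$

Hence $b/2\le\frac7{17}(1-\nu)-\frac{11}{34}\omega$. Inserting this and Lemma 4 in (8) gives

$$(l_2-l_1)\tau\le-0.13866+0.38750\,\nu-0.06493\,\omega+0.015(1-1/z).$$

Division by $l_2-l_1=\ln(73/55)=0.283126\ldots$ proves (7). ∎

### 3.3 Long-range order for $z\ge1$

Add (5) and (7). The coefficient of $\omega$ on the right is $0.35-0.121-0.2293<0$, and $0.0605/z+0.053(1-1/z)\le0.0605$. It follows that

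$$0.58\,m^2\ge1.42\nu^2-1.5597\nu+0.4292\ge0.4292-\frac{1.5597^2}{5.68}>0.0009.$$

Thus every symmetric state with $w=0$ and $z\ge1$ satisfies

$$G(j,0,0)\ge m^2>0.0015\qquad\text{for all }j. \tag{9}$$

In particular, the Gibbs state is not unique for these parameters.

### 3.4 Smaller activities and positive temperature

To extend (9) to nearby parameters we need an infrared bound that is uniform in $w$. A crude constant suffices.

**Lemma 5.** *Let $0\le w\le1$, and suppose that (1) has a unique Gibbs state. Then*

$$G(j,0,0)\le C'\int\frac{\lambda_s^{2j}}{1-\lambda_s^2}\,\frac{dk}{(2\pi)^2},\qquad C'=\frac{(1+2z)^2}{2zq^8}. \tag{10}$$

*Proof.* Work first in a large box symmetric about the mirror $x_1=-1$, and condition on the configuration $\eta$ in the mirror. For sites $y,y'$ of the mirror put

$$e_y=\langle v_y^+\mid\eta\rangle\ge q^4,\qquad c_{yy'}=\operatorname{Cov}(v_y^+,v_{y'}^+\mid\eta).$$

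The conditional measure is ferromagnetic after exchanging occupied and empty on one sublattice. So $c_{yy'}\ge0$ by the FKG inequality [19].

Given all sites off the mirror, the variables

$$\psi_y=n_y-z(1-n_y)v_y^-v_y^+$$

are independent and centred, with variance at most $z$. Given $\eta$, the two sides are independent mirror copies. For a finite set $\Lambda$ in the mirror it follows that

$$
\begin{aligned}
z|\Lambda|&\ge\Bigl\langle\operatorname{Var}\Bigl(\sum_{y\in\Lambda}\psi_y\Bigm|\eta\Bigr)\Bigr\rangle\\
&=z^2\sum_{y,y'\in\Lambda}\bigl\langle(1-n_y)(1-n_{y'})(2e_ye_{y'}c_{yy'}+c_{yy'}^2)\bigr\rangle\\
&\ge2z^2q^8\sum_{y,y'\in\Lambda}\bigl\langle(1-n_y)(1-n_{y'})c_{yy'}\bigr\rangle.
\end{aligned}
$$

We now remove the vacancy factors. Adding an atom at $y$ multiplies the probability of $\eta$ by $ze_y^2$, and tilts the law of the upper side by $v_y^+/e_y$. The tilted covariance is

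$$\frac{e_y\operatorname{Cov}\bigl((v_y^+)^2,v_{y'}^+\mid\eta\bigr)-\langle(v_y^+)^2\mid\eta\rangle\,c_{yy'}}{e_y^2}\le\frac{2c_{yy'}}{e_y}.$$

Here we applied FKG to $2v_y^+-(v_y^+)^2$, which increases with $v_y^+$. So adding the atom multiplies $\mathbb P(\eta)c_{yy'}$ by at most $2z$. The same holds for $y'$. Therefore

$$\sum_{y,y'\in\Lambda}\langle c_{yy'}\rangle\le C'|\Lambda|.$$

Take the infinite-volume limit, and then let $\Lambda$ run through large squares. The numbers $G(0,n_2,n_3)-G(1,n_2,n_3)$ are seen to be nonnegative, with sum at most $C'$. They are the Fourier coefficients of the $k$-marginal of $(1-\lambda^2)\,d\mu$, so that marginal is at most $C'dk/(2\pi)^2$. Since $m=0$, and $\lambda\le\lambda_s$ by Lemma 1, we obtain (10). ∎

*Proof of Theorem 1.* By section 3.3, it is enough to exclude a sequence $(z_i,w_i)\to(1,0)$ along which the Gibbs state is unique.

Suppose there is one. A subsequence of these states converges locally. The local specifications converge, and symmetry and reflection positivity pass to limits. So the limit is a symmetric state of the hard-sphere gas at $z=1$.

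The variables $v_x$ converge uniformly, so the limit also satisfies (10). Now $1-\lambda_s^2=2s\lambda_s\ge0.8s$, and $1/s$ is integrable over the two-dimensional torus. By dominated convergence, $G(j,0,0)\to0$ in the limiting state. This contradicts (9). ∎

*Proof of Theorem 2.* The first assertion follows from Theorem 1 and (2), with $a=-\frac12\ln(1-\varepsilon')$ for a small $\varepsilon'>0$. For $8J<H<8J+ak_BT_0$ it gives non-uniqueness on the interval

$$(H-8J)/(ak_B)\le T\le T_0.$$

Changing one neighbour changes the conditional occupation probability of a site by at most $\min(z,\,J/k_BT)$. Dobrushin's criterion [20] therefore gives uniqueness if $k_BT>8J$. It also gives uniqueness if $z<1/8$, that is, if $k_BT<2(H-8J)/\ln8$. ∎

## 4. Summary

The hard-sphere lattice gas on the body-centred cubic lattice has several Gibbs states at every activity above some value smaller than 1. With Weitz's bound this gives

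$$0.49<z_c<1.$$

The order persists for large finite repulsion. Hence the ordered region of the Ising antiferromagnet contains a wedge that rises above $H=8J$ with positive slope, and the transition is re-entrant.

This proves the conclusion drawn in [8] from simulation. It does not sharpen the numerical value $0.7223(3)$. We have not made $\varepsilon$ explicit, nor shown that the gas has only one transition.

The result also covers the Blume–Emery–Griffiths model without bilinear coupling (compare [21,22]). Its energy is $J'\sum S_x^2S_y^2+D\sum S_x^2$, with $S_x\in\{0,\pm1\}$ and $J'>0$. The variables $S_x^2$ follow (1) with $z=2e^{-D/k_BT}$ and $w=e^{-J'/k_BT}$. For small $D>0$ this model is therefore ordered near $k_BT=D/\ln2$, and it has a unique Gibbs state at both high and low temperatures.
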